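\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fI}{\mathfrak I}
\newcommand{\sm}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
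\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of the classification of isogeny graphs]{A short proof of the classification of\\ isogeny graphs in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a field $K$ of characteristic $0$ whose only $K$-endomorphisms are the integers. Barrios, Gonz\'alez-Jim\'enez, and Novak described the $p$-primary isogeny graph of $E$ in terms of its diameter and the $p$-blooming invariant, decided which graphs occur, and related the graph to the roots of unity in $K$. We give a short proof of all of these statements. Whether a matrix fixes a vertex of the Bruhat--Tits tree is decided by one quadratic congruence. Along a longest path of the isogeny graph, its constant and quadratic terms vanish, and the remaining term is measured by the blooming invariant. The same congruence, applied to three explicit matrices, realizes every admissible graph.
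\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The isogeny graph $\cG(E/K)$ of an elliptic curve $E$ over a field $K$ has one vertex for each $K$-isomorphism class $[E']_K$ of curves that are $K$-isogenous to $E$. An edge of prime weight $p$ records the existence of a $K$-rational isogeny of degree $p$. The curves reached from $E$ by cyclic isogenies of degree $1,p,p^2,\ldots$ span the $p$-primary graph $\cG_p(E/K)$. Throughout, $K$ has characteristic $0$ and $\End_K E\cong\Z$.

Over $\Q$, the list of isogeny graphs rests on the theorems of Mazur \cite{Mazur} and Kenku \cite{Kenku}, and a proof is given by Chiloyan and Lozano-Robledo \cite{CLR}. Barrios, Gonz\'alez-Jim\'enez, and Novak \cite{BGN} recently found all the graphs that arise when $K$ is allowed to vary. Their answer is a family of very regular trees, and this suggests the following question.
\begin{center}
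\textit{Can the whole $p$-primary graph be read off directly from one longest path in it?}
\end{center}
We show that it can, and so obtain a short proof of their classification. The first result of \cite{BGN} allows one to work with one prime at a time.

\begin{mainthm}[{\cite[Theorem 1]{BGN}}]\label{main:product}
Suppose that $K$ has characteristic $0$ and $\End_K E\cong\Z$. As a weighted graph, $\cG(E/K)$ is the weak Cartesian product, over all primes $p$, of the pointed graphs $(\cG_p(E/K),[E]_K)$.
\end{mainthm}

Two invariants enter the description of the factors. The first is $\deg\cG_p(E/K)=p^k$, the supremum of the degrees of the cyclic $K$-isogenies between vertices of $\cG_p(E/K)$, where $k\in\Z_{\ge0}\cup\{\infty\}$. The second is the \textit{$p$-blooming invariant} $\fI_p(E/K)$. It is the least value of $v_p(\lambda_1-\lambda_2)$, where $\lambda_1,\lambda_2$ are the eigenvalues of an element of the $p$-adic Galois image of $E$. For finite $r$, the graphs $\cH_{p^k}^r$, $\cH_{p^{\infty,+}}^r$, and $\cH_{p^\infty}^r$ are the neighborhoods of radius $r$, in the $(p+1)$-regular tree, of a path of length $k-2r$, a ray, and a line, respectively. Section~\ref{sec:families} gives the definitions in full, including those for $r=\infty$.

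\begin{mainthm}[{\cite[Theorem 2]{BGN}}]\label{main:class}
Suppose that $K$ has characteristic $0$ and $\End_K E\cong\Z$. For a prime $p$, write $\deg\cG_p(E/K)=p^k$ and put $r=\min\{\fI_p(E/K),\lfloor k/2\rfloor\}$, where $\lfloor\infty/2\rfloor=\infty$. Then $r\in\Z_{\ge0}\cup\{\infty\}$, and the following hold.
\begin{enumerate}
\item If $k<\infty$, then $\cG_p(E/K)\cong\cH_{p^k}^r$.
\item If $k=\infty$, then $\cG_p(E/K)\cong\cH_{p^\infty}^r$ or $\cG_p(E/K)\cong\cH_{p^{\infty,+}}^r$.
\item If $p$ is odd and $r\ge1$, then $K$ contains a square root of $p^*=(-1)^{(p-1)/2}p$.
\item For $p=2$:
\begin{enumerate}
\item $r\le1$ exactly when $i\notin K$ or $k\le3$;
\item $r=2$ exactly when $i\in K$, $k\ge4$, and in addition $\zeta_8\notin K$ or $k\le5$;
\item $r\ge3$ exactly when $\zeta_8\in K$ and $k\ge6$.
\end{enumerate}
\item For $p=3$:
\begin{enumerate}
\item $r=0$ exactly when $\zeta_3\notin K$ or $k\le1$;
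\item $r\ge1$ exactly when $\zeta_3\in K$ and $k\ge2$.
\end{enumerate}
\end{enumerate}
In the other direction, each of the graphs $\cH_{p^k}^r$, $\cH_{p^\infty}^r$, $\cH_{p^{\infty,+}}^r$ is the $p$-primary graph of some such $E/K$, unless $p=2$, $r=0$, and $2\le k\le\infty$. The excluded graphs never occur.
\end{mainthm}

In \cite{BGN}, the last condition in (5a) is written $k=1$, and it is proved for positive $k$. The form above also covers $k=0$.

The proof in \cite{BGN} follows the Galois representation along a longest path and finds a copy of $\cH_{p^k}^r$ inside $\cG_p(E/K)$. To see that there are no other vertices, it counts the vertices at each distance from a leaf in both graphs. For the isogeny graph, this count comes from Novak's analysis of systems of quadratic congruences \cite{Novak}. The infinite graphs and the formula for $r$ are then treated by separate arguments.

The shape of these trees was known earlier in other settings. Bella\"iche and Chenevier \cite{BC} classified the subtrees of the Bruhat--Tits tree fixed by subgroups of $\GL_2$, and in the irreducible case they are neighborhoods of segments. Here we follow the account of Ophir and Weiss \cite[\S2.2]{OW}, who describe the shape through invariants of the pseudocharacter and point out that isogeny graphs are such fixed subtrees. Arenas-Carmona \cite[\S\S4--5]{AC} found the same shapes for the set of maximal orders containing a given order; see also Tu \cite{Tu}. He first computes these sets for commutative orders of split, unramified, ramified, and nilpotent type. He then checks on this list two properties that survive intersection, one of them about three paths of equal length issuing from a vertex, and concludes by induction on the depth of a vertex.

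Our proof needs no count of isogenies, no list of types of matrices, and no induction on depth. In the finite case it runs as follows. Let $v_0,\ldots,v_k$ be a longest path in the isogeny graph, and let $x$ be a vertex of the Bruhat--Tits tree reached by leaving this path at $v_j$ and walking $t$ steps.
\[
\begin{tikzpicture}[dot/.style={circle,draw,thick,fill=white,inner sep=2pt}]
\draw[thick] (0,0)--(8,0);
\draw[thick,dashed] (3,0)--(3,1.3);
\node[dot,label=below:{$v_0$}] at (0,0) {};
\node[dot,label=below:{$v_j$}] at (3,0) {};
\node[dot,label=below:{$v_k$}] at (8,0) {};
\node[dot,label=right:{$x$}] at (3,1.3) {};
\node[above] at (1.5,0) {$j$};
\node[above] at (5.5,0) {$k-j$};
\node[left] at (3,0.7) {$t$};
\end{tikzpicture}
\]
If $x$ belongs to the isogeny graph, then $t\le\min\{j,k-j\}$, since otherwise there would be a longer path. For $t$ in this range, Galois acts at $v_j$ by matrices $\sm{a&b\\c&d}$ with $b\equiv c\equiv0\pmod{p^t}$. The quadratic congruence that expresses the rationality of $x$ therefore collapses to $a\equiv d\pmod{p^t}$. Since the discriminant of such a matrix is $(a-d)^2+4bc$, this says that $t\le\fI_p(E/K)$. Hence
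\[
x\in\cG_p(E/K)\iff t\le\min\{j,\ k-j,\ \fI_p(E/K)\},
\]
which gives both inclusions and the value of $r$ at once. For infinite graphs, only the choice of the path changes.

Several ingredients are borrowed. The congruence of Lemma~\ref{lem:congruence} is a rescaled form of the one used in \cite{Novak} and \cite{BGN}. The fact that the action is diagonal modulo $p^t$ at the middle of a path of length $2t$ appears in \cite[\S2]{AC} and \cite[\S4]{BGN}. Also from \cite{BGN} are the idea of starting with a longest path, the device of restarting a ray at a farthest leaf, the proof of Theorem~\ref{main:product}, and the use of the determinant for $p=2,3$. What we add is the use of maximality to make the congruence linear before solving it, together with a uniform proof of the converse. No result of the papers just discussed is assumed. We rely only on the textbook facts collected in Section~\ref{sec:prelim}.

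\medskip
\textbf{Outline of paper.} After the preliminaries, Section~\ref{sec:primary} proves Theorem~\ref{main:product} and places $\cG_p(E/K)$ in the Bruhat--Tits tree. Section~\ref{sec:bloom} derives the congruence and relates it to the blooming invariant. Section~\ref{sec:class} classifies and realizes the graphs. Section~\ref{sec:roots} treats the conditions on $K$ and finishes the proof of Theorem~\ref{main:class}.

\section{Preliminaries}\label{sec:prelim}

We write $G_K$ for the absolute Galois group of $K$ and $\zeta_n$ for a primitive $n$-th root of unity, with $i=\zeta_4$.

\subsection{Elliptic curves and isogenies}
We use the following facts from \cite[III.4, III.6]{Silverman}. The group $\Hom_K(E,E')$ is torsion-free, and a composite of nonzero isogenies is nonzero. A $K$-isogeny $\psi$ has a dual $\widehat\psi$ over $K$ with $\widehat\psi\psi=[\deg\psi]$. Every finite $G_K$-stable subgroup $C$ of $E(\overline K)$ is the kernel of a $K$-isogeny $E\to E/C$. If $\varphi,\varphi'$ are $K$-isogenies from $E$ with $\ker\varphi\subseteq\ker\varphi'$, then $\varphi'=\psi\varphi$ for a unique $K$-isogeny $\psi$. An isogeny is \textit{cyclic} if its kernel is cyclic, or equivalently, if its kernel contains no $E[n]$ with $n>1$.

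\subsection{Galois representations}\label{sec:galois}
Let $T=T_p(E)$ be the Tate module and $V=T\otimes_{\Z_p}\Q_p$, so that $V/T\cong E[p^\infty]$ as $G_K$-modules. A basis of $T$ gives a continuous representation $\rho_{E,p^\infty}\colon G_K\to\GL_2(\Z_p)$. Its determinant is the $p$-adic cyclotomic character \cite[III.8]{Silverman}.

For the converse we need one curve with full image. The universal elliptic curve over the rational function field $\Q(s)$, whose $j$-invariant is $s$, has mod $N$ image $\GL_2(\Z/N\Z)$ for every $N$ \cite[\S7.6]{DS}. Its $p$-adic image is therefore $\GL_2(\Z_p)$. Since its $j$-invariant is transcendental, its endomorphism ring over any extension field is $\Z$.

\subsection{Graph theory and the Bruhat--Tits tree}
Lengths and distances count edges and ignore weights. A \textit{ray} is a path that is infinite in one direction, and a \textit{line} is a path that is infinite in both. By K\H{o}nig's lemma, every vertex of an infinite, connected, locally finite graph is the endpoint of a ray.

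The vertices of the \textit{weak Cartesian product} of a family of pointed weighted graphs are the tuples that agree with the base point in all but finitely many coordinates. Two tuples are adjacent if they differ in a single coordinate and are adjacent there, and the edge inherits its weight from that coordinate.

Let $V$ be a two-dimensional $\Q_p$-vector space. The Bruhat--Tits tree $\cT_p$ has as vertices the homothety classes $[L]$ of $\Z_p$-lattices in $V$, with $[L]$ adjacent to $[L']$ when $L'$ has index $p$ in $L$. For a basis $e_1,e_2$ of $V$, put
\[
L_j=\Z_pe_1+\Z_p\,p^je_2\qquad(j\in\Z).
\]
The vertices $[L_j]$ form a line $\cA$. The following facts are in \cite[II.1.1]{Serre}. The last one is the elementary divisor theorem.
\begin{enumerate}
\item[(T1)] $\cT_p$ is a $(p+1)$-regular tree, on which $\GL(V)$ acts by automorphisms.
\item[(T2)] The vertices at distance $t$ from $[L]$ correspond bijectively to the lattices $\Z_pw+p^tL$ with $w\in L\setminus pL$. The path from $[L]$ to such a vertex consists of the $[\Z_pw+p^nL]$ with $0\le n\le t$.
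\item[(T3)] Every path of length $2t$ is $[L_{-t}],\ldots,[L_t]$ for some basis $e_1,e_2$.
\end{enumerate}
An automorphism of a tree that fixes two vertices fixes the path between them. If $\det g\in\Z_p^\times$, then comparing indices shows that the conditions $g[L]=[L]$, $gL\subseteq L$, and $gL=L$ are equivalent.

\section{Primary decomposition and fixed subtrees}\label{sec:primary}

We first translate isogenies into subgroups, and then subgroups into lattices.

\begin{lemma}\label{lem:subgroups}
The map $C\mapsto[E/C]_K$ is a bijection from the finite cyclic $G_K$-stable subgroups of $E(\overline K)$ to the vertices of $\cG(E/K)$. Two vertices are joined by an edge of weight $p$ if and only if one of the corresponding subgroups has index $p$ in the other.
\end{lemma}

\begin{proof}
Let $E'$ be $K$-isogenous to $E$. Composition with an isogeny $E'\to E$ embeds $\Hom_K(E,E')$ in $\End_KE\cong\Z$, so $\Hom_K(E,E')$ is infinite cyclic. A nonzero element kills $E[n]$ if and only if it is divisible by $n$. The cyclic $K$-isogenies $E\to E'$ are thus the two generators, and these have the same kernel. This gives the bijection.

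An inclusion $C\subset C'$ of index $p$ gives a $K$-isogeny $E/C\to E/C'$ of degree $p$. Conversely, let $\psi\colon E/C\to E/C'$ be a $K$-isogeny of degree $p$, and let $\varphi,\varphi'$ be the quotient maps from $E$. These are generators, so $\psi\varphi=m\varphi'$ and $\widehat\psi\varphi'=n\varphi$ for some $m,n\in\Z$. Then $p\varphi=\widehat\psi\psi\varphi=mn\varphi$, and by symmetry we may assume $m=\pm1$. Hence $C'=\ker(\psi\varphi)$ contains $C$ with index $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:product}]
To give a finite cyclic $G_K$-stable subgroup is to give its primary components, which are cyclic, $G_K$-stable, and almost all trivial. An inclusion has index $p$ precisely when it has index $p$ on the $p$-components and is an equality on the others. Now apply Lemma~\ref{lem:subgroups}, under which $\cG_p(E/K)$ corresponds to the subgroups of $p$-power order.
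\end{proof}

For a subgroup $G\le\GL_2(\Z_p)$, let $\cX(G)$ be the subgraph of $\cT_p$ spanned by the vertices that $G$ fixes. It contains $[\Z_p^2]$ and is connected, so it is a subtree. We give all its edges weight $p$.

\begin{proposition}\label{prop:dictionary}
Let $G=\rho_{E,p^\infty}(G_K)$. Then $\cG_p(E/K)\cong\cX(G)$, and $\deg\cG_p(E/K)=p^k$, where $k$ is the diameter of $\cX(G)$.
\end{proposition}

\begin{proof}
Send a finite cyclic subgroup $C$ of $E[p^\infty]=V/T$ to the class of its preimage in $V$. If $C$ has order $p^t$, this preimage is $p^{-t}(\Z_pw+p^tT)$ for some $w\in T\setminus pT$. By (T2), we obtain a $G_K$-equivariant bijection onto the vertices of $\cT_p$. The vertex of $C$ is at distance $t$ from $[T]$, and for $t\ge1$ its neighbor in the direction of $[T]$ is the vertex of $pC$. Thus edges correspond to inclusions of index $p$, and Lemma~\ref{lem:subgroups} gives the isomorphism.

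It also follows that the cyclic isogeny from $E$ to a vertex at distance $t$ has degree $p^t$. By Theorem~\ref{main:product}, $\cG_p(E/K)$ is the connected component of $[E]_K$ for the edges of weight $p$. It is therefore unchanged when $E$ is replaced by another of its vertices $E'$, and $\End_KE'\cong\Z$ because $\End_KE'$ embeds in $\Hom_K(E,E')$. So the relation between degree and distance holds for every pair of vertices.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-blooming invariant and fixed vertices}\label{sec:bloom}

In this section and the next, $G$ is any subgroup of $\GL_2(\Z_p)$. We write $\cX=\cX(G)$, let $k$ be the diameter of $\cX$, and set
\[
\fI=\min_{g\in G}\tfrac12\,v_p\bigl((\Tr g)^2-4\det g\bigr)\in\tfrac12\Z_{\ge0}\cup\{\infty\}.
\]
The discriminant of $g$ is the square of the difference of its eigenvalues, so $\fI=\fI_p(E/K)$ when $G=\rho_{E,p^\infty}(G_K)$.

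\begin{definition}
A \textit{spine} is a finite path, a ray, or a line in $\cT_p$. Relative to a spine $\cS$, the \textit{foot} of a vertex $x\in\cT_p$ is the vertex of $\cS$ nearest to $x$. The \textit{height} $h(x)$ is the distance from $x$ to its foot. The \textit{margin} $m(x)$ is the distance from the foot to the nearest endpoint of $\cS$, with $m(x)=\infty$ if $\cS$ is a line.
\end{definition}

We begin with the congruence.

\begin{lemma}\label{lem:congruence}
Fix a basis $e_1,e_2$ of $V$, and let $x$ have foot $[L_j]$ and height $t$ relative to $\cA$. There is a unit $z\in\Z_p^\times$ such that an element $g$ with matrix $\sm{a&b\\c&d}\in\GL_2(\Z_p)$ in this basis fixes $x$ if and only if
\begin{equation}\label{eq:congruence}
p^{-j}c+(d-a)z-p^jbz^2\in p^t\Z_p.
\end{equation}
\end{lemma}

\begin{proof}
Use the basis $f_1=e_1$, $f_2=p^je_2$ of $L_j$. By (T2), $x=[L]$ with $L=\Z_pw+p^tL_j$. If $t\ge1$, the path from $[L_j]$ to $x$ avoids $[L_{j+1}]=[\Z_pf_1+pL_j]$ and $[L_{j-1}]=[\Z_pf_2+pL_j]$, so both coordinates of $w$ are units. We may therefore take $w=f_1+zf_2$ with $z$ a unit. If $t=0$, take $z=1$. In both cases
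\[
L=\{\alpha f_1+\beta f_2\in L_j:\ \beta-z\alpha\in p^t\Z_p\}.
\]

The matrix of $g$ in the basis $f_1,f_2$ is $\sm{a&p^jb\\p^{-j}c&d}$, and each of the two conditions in the lemma forces it to be integral. Indeed, if $g$ fixes $x$, then it fixes the path from $[L_0]$ to $x$, which contains $[L_j]$. If \eqref{eq:congruence} holds, then $p^jb$ and $p^{-j}c$ are both integral, because one of them is. So we may assume that $gL_j=L_j$. Then $g$ fixes $x$ if and only if
\[
gw=(a+p^jbz)f_1+(p^{-j}c+dz)f_2
\]
lies in $L$, which is \eqref{eq:congruence}.
\end{proof}

At the middle of a fixed path of length $2t$, the outer terms of \eqref{eq:congruence} vanish modulo $p^t$.

\begin{lemma}\label{lem:diagonal}
Let $t\ge0$, and suppose that $[L_{-t}],\ldots,[L_t]$ lie in $\cX$. In the basis $e_1,e_2$, every $g\in G$ has a matrix $\sm{a&b\\c&d}\in\GL_2(\Z_p)$ with $b\equiv c\equiv0\pmod{p^t}$. Moreover, $\min\{\fI,t\}$ is an integer, and
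\[
t\le\fI\iff a\equiv d\pmod{p^t}\ \text{ for all }g\in G.
\]
\end{lemma}

\begin{proof}
The first assertion says that $g$ preserves $L_0$, $L_{-t}$, and $L_t$. It implies that
\[
(\Tr g)^2-4\det g=(a-d)^2+4bc\equiv(a-d)^2\pmod{p^{2t}}.
\]
Hence $\min\{\fI,t\}=\min_{g\in G}\min\{v_p(a-d),t\}$, which gives the other two assertions.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\cS$ be a spine contained in $\cX$, and let $x\in\cT_p$ satisfy $h(x)\le m(x)$. Then $x\in\cX$ if and only if $h(x)\le\fI$.
\end{proposition}

\begin{proof}
Put $t=h(x)$. The case $t=0$ is trivial, so let $t\ge1$. As $t\le m(x)$, the foot of $x$ is the midpoint of a subpath of $\cS$ of length $2t$. By (T3), we may write this subpath as $[L_{-t}],\ldots,[L_t]$. Then $x$ has foot $[L_0]$ and height $t$ relative to $\cA$. By Lemma~\ref{lem:diagonal}, for $g\in G$ the condition \eqref{eq:congruence} with $j=0$ reduces to $a\equiv d\pmod{p^t}$, and this holds for all $g\in G$ if and only if $t\le\fI$.
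\end{proof}

\section{Finite and infinite \texorpdfstring{$p$}{p}-primary isogeny graphs}\label{sec:class}

\subsection{The three families of graphs}\label{sec:families}
We recall the definitions of \cite{BGN}. To \textit{blossom} a vertex is to attach new leaves to it until its degree is $p+1$. For finite $r$, start with a path of length $k-2r\ge0$, a ray, or a line, and blossom all vertices $r$ times in succession. The results are $\cH_{p^k}^r$, $\cH_{p^{\infty,+}}^r$, and $\cH_{p^\infty}^r$, respectively. The graph $\cH_{p^\infty}^\infty$ is the union of the $\cH_{p^\infty}^r$. The graph $\cH_{p^{\infty,+}}^\infty$ is built from a ray $v_0,v_1,\ldots$ in stages $n=1,2,\ldots$, where stage $n$ blossoms every vertex whose nearest point on the ray is some $v_j$ with $j\ge n$. All edges have weight $p$.

A single inequality describes all of these graphs. For a spine $\cS$ and $r\in\Z_{\ge0}\cup\{\infty\}$, let $\cH(\cS,r)$ be the subtree of $\cT_p$ on the vertices $x$ with
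\[
h(x)\le\min\{m(x),r\}.
\]

\begin{lemma}\label{lem:families}
If $\cS$ is a path of finite length $k\ge2r$, a ray, or a line, then $\cH(\cS,r)$ is isomorphic to $\cH_{p^k}^r$, $\cH_{p^{\infty,+}}^r$, or $\cH_{p^\infty}^r$, respectively.
\end{lemma}

\begin{proof}
For a subtree of $\cT_p$, blossoming a vertex amounts to adding all its neighbors in $\cT_p$. Let $r<\infty$. The vertices of $\cS$ of margin at least $r$ form a path $\cS_0$ of length $k-2r$, a ray, or a line. Blossoming $\cS_0$ a total of $r$ times gives the vertices within distance $r$ of $\cS_0$. Since
\[
\dist(x,\cS_0)=h(x)+\max\{0,\,r-m(x)\},
\]
these are the vertices of $\cH(\cS,r)$.

Let $r=\infty$. For a line, both graphs are all of $\cT_p$. For a ray, exactly $j$ of the stages act above $v_j$, and they produce the vertices with foot $v_j$ and height at most $j$.
\end{proof}

\subsection{Classification of primary isogeny graphs}
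Proposition~\ref{prop:criterion} decides the fate of every vertex with $h(x)\le m(x)$. It remains to choose the spine so that $\cX$ has no other vertices.

\begin{lemma}\label{lem:spine}
There is a spine $\cS\subseteq\cX$ such that $h(x)\le m(x)$ for all $x\in\cX$. It is a path of length $k$ if $k<\infty$, and a ray or a line if $k=\infty$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} Let $k<\infty$, and take any path $v_0,\ldots,v_k$ in $\cX$. If $x\in\cX$ has foot $v_j$, its distances to $v_0$ and $v_k$ are $h(x)+j$ and $h(x)+k-j$. Both are at most $k$, so $h(x)\le\min\{j,k-j\}=m(x)$.

\textbf{Case 2.} If $\cX$ contains a line, take that line. All margins are then infinite.

\textbf{Case 3.} Suppose that $\cX$ is infinite and contains no line. Choose a ray in $\cX$ and a vertex $v$ on it. If $\fI<\infty$, choose $v$ at distance greater than $\fI$ from the endpoint. Let $\cR$ be the part of the ray from $v$ onward. The vertices of $\cX$ whose foot on $\cR$ is $v$ form a subtree $\mathcal B$. This subtree is finite, since a ray in $\mathcal B$ starting at $v$ would form a line together with $\cR$.

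Let $v_0\in\mathcal B$ be as far from $v$ as possible, and let $\cS=(v_0,v_1,\ldots)$ be the ray that runs from $v_0$ to $v=v_n$ and then follows $\cR$. By maximality, $v_1$ is the only neighbor of $v_0$ in $\cX$, and $n>\fI$ if $\fI$ is finite.

Suppose that $\cS$ fails the condition. Since $\cX$ is connected, some $x\in\cX$ then has foot $v_j$ and height exactly $j+1$. We have $j>n$, for otherwise $x$ would be a vertex of $\mathcal B$ at distance $n+1$ from $v$. If $\fI<\infty$, the neighbor of $x$ in the direction of $\cS$ lies in $\cX$ and has height and margin equal to $j>\fI$. This contradicts Proposition~\ref{prop:criterion}. If $\fI=\infty$, let $y\ne v_1$ be a neighbor of $v_0$ in $\cT_p$. Relative to the ray in $\cX$ that starts at $x$ and continues through $v_j,v_{j+1},\ldots$, the vertex $y$ has height and margin equal to $j+1$. Proposition~\ref{prop:criterion} gives $y\in\cX$, which is again a contradiction.
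\end{proof}

\begin{theorem}\label{thm:shape}
The number $r=\min\{\fI,\lfloor k/2\rfloor\}$ lies in $\Z_{\ge0}\cup\{\infty\}$. If $k<\infty$, then $\cX\cong\cH_{p^k}^r$. If $k=\infty$, then $\cX\cong\cH_{p^\infty}^r$ or $\cX\cong\cH_{p^{\infty,+}}^r$.
\end{theorem}

\begin{proof}
For each integer $t$ with $0\le t\le k/2$, the tree $\cX$ contains a path of length $2t$. So $\min\{\fI,t\}$ is an integer by (T3) and Lemma~\ref{lem:diagonal}, and the first claim follows.

Take $\cS$ as in Lemma~\ref{lem:spine}. By that lemma and Proposition~\ref{prop:criterion}, a vertex $x\in\cT_p$ lies in $\cX$ if and only if $h(x)\le\min\{m(x),\fI\}$. Since $m(x)\le\lfloor k/2\rfloor$, this says that $\cX=\cH(\cS,r)$. Now apply Lemma~\ref{lem:families}.
\end{proof}

\subsection{Realization of the graphs}
Each of the three terms of \eqref{eq:congruence} can be isolated by a single matrix. This gives the converse.

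\begin{theorem}\label{thm:converse}
Let $\cH$ be one of $\cH_{p^k}^r$, $\cH_{p^{\infty,+}}^r$, $\cH_{p^\infty}^r$, with $k=\infty$ in the last two cases. If $(p,r)=(2,0)$, assume that $k\le1$. Then $\cH\cong\cG_p(E/K)$ for some field $K$ of characteristic $0$ and some $E/K$ with $\End_KE\cong\Z$.
\end{theorem}

\begin{proof}
Use the standard basis of $\Q_p^2$, and suppose first that $(p,r)\ne(2,0)$. Then $1+p^r$ is a unit, where $p^\infty$ is read as $0$. Let $x$ have foot $[L_j]$ and height $t$ relative to $\cA$. By Lemma~\ref{lem:congruence},
\begin{align*}
g_1=\sm{1&0\\0&1+p^r}\ \text{ fixes }x&\iff t\le r,\\
g_2=\sm{1&1\\0&1}\ \text{ fixes }x&\iff t\le j,\\
g_3=\sm{1&0\\p^k&1}\ \text{ fixes }x&\iff t\le k-j\qquad(k<\infty).
\end{align*}
Choose matrices and a spine $\cS\subseteq\cA$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\cH&\text{matrices}&\cS\\\hline
\cH_{p^\infty}^r&g_1&([L_j])_{j\in\Z}\\
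\cH_{p^{\infty,+}}^r&g_1,g_2&([L_j])_{j\ge0}\\
\cH_{p^k}^r&g_1,g_2,g_3&([L_j])_{0\le j\le k}
\end{array}
\]
In each row, the common fixed vertices are those of $\cH(\cS,r)$. Indeed, if $[L_j]\in\cS$, the inequalities say that $h(x)\le\min\{m(x),r\}$ relative to $\cS$. If $[L_j]\notin\cS$, one of the inequalities fails, and also $h(x)>0=m(x)$ relative to $\cS$. When $(p,r)=(2,0)$ and $k\le1$, we use the last row without $g_1$, since $t\le\min\{j,k-j\}$ already forces $t=0$.

Let $G$ be the closed subgroup of $\GL_2(\Z_p)$ generated by the chosen matrices. Stabilizers of vertices are closed, so $\cX(G)=\cH(\cS,r)\cong\cH$. Let $E/\Q(s)$ be the curve of Section~\ref{sec:galois}, and let $K$ be the fixed field of the closed subgroup $\rho_{E,p^\infty}^{-1}(G)$. Then $\End_KE\cong\Z$ and $\rho_{E,p^\infty}(G_K)=G$. Proposition~\ref{prop:dictionary} gives $\cG_p(E/K)\cong\cH$.
\end{proof}

\section{Roots of unity in the base field}\label{sec:roots}

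We return to an elliptic curve $E/K$, with $k$ and $r$ as in Theorem~\ref{main:class}. The remaining assertions come from taking determinants in Lemma~\ref{lem:diagonal}.

\begin{proposition}\label{prop:roots}
If $p$ is odd and $r\ge1$, then $\sqrt{p^*}\in K$. If $p^t\in\{2,3,4,8\}$, then
\begin{equation}\label{eq:roots}
r\ge t\iff k\ge2t\ \text{ and }\ \zeta_{p^t}\in K.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\ge1$. Since $r\ge t$ implies $k\ge2t$, we may assume that $k\ge2t$. By Proposition~\ref{prop:dictionary} and (T3), Lemma~\ref{lem:diagonal} applies to the Galois image in some basis of $V$. Write $\sm{a&b\\c&d}$ for the matrix of $\sigma\in G_K$ in this basis. Then $r\ge t$ if and only if $a\equiv d\pmod{p^t}$ for all $\sigma$, and the cyclotomic character $\chi$ satisfies
\[
\chi(\sigma)\equiv ad\pmod{p^t}.
\]

If $p$ is odd and $r\ge1$, taking $t=1$ shows that every $\chi(\sigma)$ is a square modulo $p$. Hence $G_K$ fixes the quadratic subfield $\Q(\sqrt{p^*})$ of $\Q(\zeta_p)$.

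If $p^t\in\{2,3,4,8\}$, then every unit modulo $p^t$ is its own inverse. So $a\equiv d$ is equivalent to $\chi(\sigma)\equiv1\pmod{p^t}$, and this holds for all $\sigma$ if and only if $\zeta_{p^t}\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:class}]
Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:shape} give $r\in\Z_{\ge0}\cup\{\infty\}$ and parts (1) and (2). Part (3) is the first assertion of Proposition~\ref{prop:roots}. Part (4) follows from \eqref{eq:roots} with $p^t=4$ and $p^t=8$, and part (5) follows from \eqref{eq:roots} with $p^t=3$. The realization statement is Theorem~\ref{thm:converse}.

Finally, let $p=2$ and $k\ge2$. Then \eqref{eq:roots} with $p^t=2$ gives $r\ge1$, so $\cG_2(E/K)$ has a vertex of degree $3$. The excluded graphs have diameter at least $2$ and no such vertex, so they do not occur.
\end{proof}

\begin{example}
Let $p=2$ and $k=4$, and let $v_0,\ldots,v_4$ be a longest path in $\cG_2(E/K)$. There are $2^{\min\{j,4-j,r\}}$ vertices with foot $v_j$. If $i\notin K$, then $r=1$ and the graph has $1+2+2+2+1=8$ vertices. If $i\in K$, then $r=2$ and it has $1+2+4+2+1=10$ vertices.
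\end{example}

\end{document}
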